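\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{palatino}

\newtheorem*{thm*}{Theorem}

\begin{document}

\title{One commutator keeps the Jiang-Su algebra out}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof that some unital simple infinite dimensional
AH algebra contains no unital copy of the Jiang-Su algebra. The result is due to
Dadarlat, Hirshberg, Toms and Winter.
\end{abstract}

\maketitle

The Jiang-Su algebra $\mathcal{Z}$ (\cite{js}) is unital, simple, nuclear and
infinite dimensional, yet it has the same $\mathrm{K}$-theory and traces as the
complex numbers. M. R{\o}rdam asked whether it sits unitally inside every unital
C$^*$-algebra that has no finite-dimensional quotient (see \cite{er}).
Dadarlat, Hirshberg, Toms and Winter found a simple AH counterexample
(\cite{dhtw}). Their proof starts from a failure of comparison in an infinite
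tensor product (\cite[Example 4.8]{hrw}), turns it into a non-embedding statement
using \cite[Lemma 4.3]{r} and semiprojectivity, and twists the connecting maps
by automorphisms to achieve simplicity. Robert and R{\o}rdam obtained further
examples by studying divisibility in the Cuntz semigroup (\cite{rr}).
Commutators give another route. Gardella and Thiel showed that, in the presence
of a unital copy of $\mathcal{Z}$, every element is a sum of six products of two
commutators (\cite{gt}), while Bre\v{s}ar, Jang and Robert constructed, for each
$m$, a unital simple infinite dimensional C$^*$-algebra whose unit is not a sum
of $m$ terms $x[a,b]y$ (\cite[Theorem 3.7]{bjr}). These examples descend from
Villadsen's technique of carrying an Euler class through an inductive limit
(\cite{v}). We show that one explicit commutator is enough, and we rule it out by
looking at the two ends of an arc. No comparison theory, semiprojectivity or
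cohomology is needed.

\begin{thm*}
There exists a unital simple infinite dimensional AH algebra $D$ in which no
commutator $[a,b]=ab-ba$ is invertible. The algebra $D$ is nuclear and contains
no unital copy of $\mathcal{Z}$.
\end{thm*}

The closest earlier works are \cite{bjr}, for the use of commutators as an
obstruction, and the paper \cite{eln} of Elliott, Li and Niu on the generator
problem. Our inductive system is a real-projective variant of the one in
\cite{eln}, which is a case of Villadsen's construction \cite{v}; the point
evaluations that make it simple go back to Goodearl (\cite{g}). The idea of
seeking a point where the off-diagonal entries of a distinguished column vanish
is also found in \cite{eln}. The topological statement $(*)$ below is a known
Borsuk-Ulam theorem for products of spheres (see \cite{ra}). We prove it by the
usual path-following method (\cite{b}, \cite[Section 2.2]{m}), which takes the
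place of an Euler class computation. What we add is the invertible commutator of
the next paragraph and the direct reduction of the theorem to $(*)$.

\medskip

For integers $p,q>1$, let $Z_{p,q}$ be the algebra of continuous functions
$f:[0,1]\to \mathrm{M}_p\otimes \mathrm{M}_q$ with $f(0)\in \mathrm{M}_p\otimes 1$
and $f(1)\in 1\otimes \mathrm{M}_q$. All we need to know about $\mathcal{Z}$ is
that, by construction, it contains a unital copy of some $Z_{p,q}$ (\cite{js}).
The weighted shift $s_p=\sum_{k=1}^{p-1}\sqrt{k}\,e_{k,k+1}\in \mathrm{M}_p$
satisfies
\[
h_p:=[s_p,s_p^*]=\mathrm{diag}(1,\ldots,1,1-p).
\]
Define $a,b\in Z_{p,q}$ by
\[
a(t)=(1-t)(s_p\otimes 1)+t(1\otimes s_q),\qquad
b(t)=(1-t)(s_p^*\otimes 1)+it(1\otimes s_q^*).
\]
The two tensor factors commute, so
\[
[a,b](t)=(1-t)^2(h_p\otimes 1)+it^2(1\otimes h_q).
\]
This matrix is diagonal. Its diagonal entries have nonzero real part when $t<1$
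and nonzero imaginary part when $t>0$, so $[a,b]$ is invertible in $Z_{p,q}$.
Hence a unital C$^*$-algebra without invertible commutators receives no unital
homomorphism from any $Z_{p,q}$, and none from $\mathcal{Z}$.

\medskip

We turn to the topology. Put $d_j=2^{j+1}$, let $\mathrm{S}^{d_j}$ be the unit
sphere of $\mathbb{R}^{d_j+1}$, and for $n\geq 1$ set
\[
Y_n=\mathrm{S}^{d_1}\times\cdots\times \mathrm{S}^{d_n},\qquad
V_n=\mathbb{R}^{d_1}\times\cdots\times\mathbb{R}^{d_n},\qquad
G_n=\{\pm1\}^n.
\]
An element $g\in G_n$ acts on $Y_n$ and on $V_n$ by multiplying the
$j^{\mathrm{th}}$ factor by $g_j$. The action on $Y_n$ is free. We claim that
\begin{equation}
\textit{every continuous $G_n$-equivariant map $f:Y_n\to V_n$ has a zero.}
\tag{$*$}
\end{equation}
We use the following textbook consequence of Sard's theorem
(\cite[Chapter 2, \S\S1--3]{gp}). Let $M$ be a compact smooth $(d+1)$-manifold
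with boundary, $\mathcal{T}$ a finite-dimensional real vector space, and
$H:M\times\mathcal{T}\to\mathbb{R}^d$ a smooth map whose derivative in the second
variable is onto at each zero of $H$. Then for almost every $T\in\mathcal{T}$ the
zero set $W$ of $H(\cdot,T)$ is a compact $1$-manifold with boundary
$W\cap\partial M$. In particular, its components are circles and closed arcs.

Suppose that $f$ is a counterexample to $(*)$. After approximating $f$ uniformly
by a smooth map and averaging over $G_n$, we may assume that $f$ is smooth. Let
$M=Y_n\times[0,1]$, let $\mathcal{T}$ be the space of $n$-tuples of linear maps
$T_j:\mathbb{R}^{d_j+1}\to\mathbb{R}^{d_j}$, and put
\[
H(y,t,T)=(1-t)(T_1y_1,\ldots,T_ny_n)+tf(y)\in V_n.
\]
There are no zeros with $t=1$, and for $t<1$ the derivative in $T$ is onto because
each $y_j$ is nonzero. Since $\dim M=\dim V_n+1$, we can choose $T$ so that $W$ is
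as above and every $T_j$ is onto. Each $\ker T_j$ is then a line, so
\[
\partial W=\{(y,0) \ | \ y_j\in \mathrm{S}^{d_j}\cap\ker T_j \text{ for all } j\}
\]
is a single $G_n$-orbit. Some component of $W$ is therefore an arc with ends
$(y,0)$ and $(gy,0)$, where $g\neq 1$. By equivariance, $g$ permutes the components
of $W$, so it maps this arc to itself. A continuous self-map of a closed arc has
a fixed point. This contradicts freeness and proves $(*)$.

\medskip

Now we define the building blocks. Write
$\mathbb{C}^{2^n}=\mathbb{C}\xi\oplus E_1\oplus\cdots\oplus E_n$, where $\xi$ is
the first basis vector and $E_j=\mathbb{C}^{2^{j-1}}$. For $g\in G_n$ let
$u_g=1\oplus g_11_{E_1}\oplus\cdots\oplus g_n1_{E_n}$, and set
\[
D_n=\{a\in \mathrm{C}(Y_n;\mathrm{M}_{2^n}) \ | \ a(gy)=u_g\,a(y)\,u_g
\text{ for all } g\in G_n,\ y\in Y_n\}.
\]
Given $a,b\in D_n$, let $f_j(y)\in E_j\oplus E_j\cong\mathbb{R}^{d_j}$ consist of
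the $E_j$-components of $a(y)\xi$ and $b(y)\xi$. Since $u_g\xi=\xi$, we have
$f_j(gy)=g_jf_j(y)$. By $(*)$, the $f_j$ have a common zero $y$. Then $\xi$ is an
eigenvector of both $a(y)$ and $b(y)$, and so
\[
[a,b](y)\,\xi=0.
\]
Thus $D_n$ has no invertible commutator.

The same is true of the limit $D$ of the $D_n$ under any unital embeddings
$\phi_n:D_n\to D_{n+1}$. For the pairs $(a,b)$ with $[a,b]$ invertible form an
open subset of $D\times D$. If this set were nonempty, it would contain a pair from
some $D_n$, and an element of $D_n$ that is invertible in $D$ is invertible in
$D_n$.

Any such limit is also AH. Regarding $y_j$ as a unit column vector, consider the
isometry
\[
v(y)=1\oplus(y_1\otimes 1_{E_1})\oplus\cdots\oplus(y_n\otimes 1_{E_n}):
\mathbb{C}^{2^n}\to\mathbb{C}^N,
\]
where $N=1+\sum_{j=1}^n(d_j+1)2^{j-1}$. As $v(gy)=v(y)u_g$, the projection
$P=vv^*$ is a function on $X_n=Y_n/G_n$, a product of real projective spaces. The
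map $a\mapsto vav^*$ is an isomorphism
\[
D_n\cong P\,\mathrm{C}(X_n;\mathrm{M}_N)\,P,
\]
with inverse $c\mapsto v^*cv$. So $D$ is a unital AH algebra, and in particular it
is nuclear. It is infinite dimensional because it contains $\mathrm{C}(X_1)$.

\medskip

Finally, we choose the $\phi_n$ so that $D$ is simple. Fix a sequence
$(z_n)_{n\geq1}$ in $Y_\infty=\prod_{j\geq1}\mathrm{S}^{d_j}$ every tail of which
is dense. View functions on $Y_n$ as functions on $Y_k$, for $n\leq k\leq\infty$,
through the co-ordinate projection, and put
\[
\phi_n(a)(y)=\begin{pmatrix} a(y)&0\\ 0&a(z_n)\end{pmatrix},
\qquad a\in D_n,\ y\in Y_{n+1}.
\]
Since $u_{(g,\pm1)}=u_g\oplus(\pm 1_{E_{n+1}})$ for $g\in G_n$, this is a unital
embedding of $D_n$ into $D_{n+1}$.

Let $I$ be a nonzero closed ideal of $D$. It contains a nonzero element $a$ of some
$D_m$. Pick $n\geq m$ with $a(z_n)\neq0$. The image $a'$ of $a$ in $D_n$ has $a$ as
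its upper left corner, so $a'(z_n)\neq0$. The lower right corner of $\phi_n(a')$ is
then a nonzero constant, so $\phi_n(a')$ vanishes nowhere. By the isomorphism
above, every proper closed ideal of $D_{n+1}$ lies in the kernel of a point
evaluation. Hence $I\cap D_{n+1}=D_{n+1}$ and $1\in I$. Thus $D$ is simple, and the
theorem is proved. \qed

\begin{thebibliography}{99}

\bibitem{b} I. B\'ar\'any, \emph{Borsuk's theorem through complementary pivoting},
Math. Programming \textbf{18} (1980), 84--88.

\bibitem{bjr} M. Bre\v{s}ar, H.-Y. Jang and L. Robert, \emph{Products of
commutators in simple algebras}, arXiv:2509.23956.

\bibitem{dhtw} M. Dadarlat, I. Hirshberg, A. S. Toms and W. Winter, \emph{The
Jiang-Su algebra does not always embed}, Math. Res. Lett. \textbf{16} (2009),
23--26.

\bibitem{eln} G. A. Elliott, C. G. Li and Z. Niu, \emph{A simple separable
C$^*$-algebra which is not singly generated}, arXiv:2608.13707.

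\bibitem{er} G. A. Elliott and M. R{\o}rdam, \emph{Perturbation of Hausdorff moment
sequences, and an application to C$^*$-algebras of real rank zero}, Operator
Algebras: The Abel Symposium 2004, Springer, 2006, 97--115.

\bibitem{gt} E. Gardella and H. Thiel, \emph{Rings and C$^*$-algebras generated by
commutators}, arXiv:2301.05958.

\bibitem{g} K. R. Goodearl, \emph{Notes on a class of simple C$^*$-algebras with
real rank zero}, Publ. Mat. \textbf{36} (1992), 637--654.

\bibitem{gp} V. Guillemin and A. Pollack, \emph{Differential Topology},
Prentice-Hall, 1974.

\bibitem{hrw} I. Hirshberg, M. R{\o}rdam and W. Winter,
\emph{$\mathcal{C}_0(X)$-algebras, stability and strongly self-absorbing
C$^*$-algebras}, Math. Ann. \textbf{339} (2007), 695--732.

\bibitem{js} X. Jiang and H. Su, \emph{On a simple unital projectionless
C$^*$-algebra}, Amer. J. Math. \textbf{121} (1999), 359--413.

\bibitem{m} J. Matou\v{s}ek, \emph{Using the Borsuk-Ulam Theorem}, Springer, 2003.

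\bibitem{ra} E. A. Ramos, \emph{Equipartition of mass distributions by
hyperplanes}, Discrete Comput. Geom. \textbf{15} (1996), 147--167.

\bibitem{rr} L. Robert and M. R{\o}rdam, \emph{Divisibility properties for
C$^*$-algebras}, Proc. Lond. Math. Soc. (3) \textbf{106} (2013), 1330--1370.

\bibitem{r} M. R{\o}rdam, \emph{The stable and the real rank of
$\mathcal{Z}$-absorbing C$^*$-algebras}, Internat. J. Math. \textbf{15} (2004),
1065--1084.

\bibitem{v} J. Villadsen, \emph{On the stable rank of simple C$^*$-algebras},
J. Amer. Math. Soc. \textbf{12} (1999), 1091--1102.

\end{thebibliography}

\end{document}
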